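\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\play}{\mathfrak p}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hs}{H_{\rm s}}
\newcommand{\Hp}{H_{\rm p}}
\newcommand{\Oc}{\Omega_{\rm c}}
\newcommand{\weak}{\rightharpoonup}

\title[Vector Preisach hysteresis]{Quasistationary Maxwell equations\\
with vector Preisach hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q61, 47J40, 78A25}
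\keywords{Vector Preisach model, eddy currents, magnetostatics, relative
energy, averaging lemma}

\begin{document}

\begin{abstract}
We study the three-dimensional eddy-current system, magnetostatics included,
for media obeying the vector Preisach model of Damlamian--Visintin and
Mayergoyz. We prove that strong solutions exist globally in time for data of
any size, and obtain them as strong limits of the implicit Euler scheme.
Saturation and nonconvex loops are allowed. In the isotropic case the Preisach
density may be merely bounded and measurable, apart from decay for wide
relays and a trace condition at zero threshold. The proof rests on a
regularizing effect of the average over the directions of the relays.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic \emph{state} of a region $\Omega\subset\R^3$ is specified by the
\emph{magnetic field} $H$ and the \emph{induction} $B=\mu H+M$. In a
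ferromagnet the \emph{polarization} $M$ depends on the whole past of $H$. The
\emph{vector Preisach model} \cite{DV,Mayergoyz} describes this dependence by
letting a scalar Preisach operator \cite{Preisach} act on each projection of
$H$, namely,
\begin{equation}\label{eq:introM}
M=\int_\Sp \theta\,\mathcal P_\theta[H\cdot\theta]\dd\theta .
\end{equation}
Here, $\mathcal P_\theta$ is a superposition of relays with thresholds
$\beta<\alpha$, weighted by the \emph{Preisach density}. At low frequencies
the fields solve the \emph{eddy-current system}
\begin{equation}\label{eq:introMax}
\dot B+\curl E=0,\qquad \curl H=\sigma E+J_{\rm s},\qquad \Div B=0,
\end{equation}
where $E$ is the electric field, $\sigma\ge0$ is the conductivity, and
$J_{\rm s}$ is a source current. For $\sigma\equiv0$ this is
\emph{magnetostatics}. Eddy-current problems with vector hysteresis are solved
numerically in the design of electrical devices, see for instance
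\cite{Hanser}.

The \emph{scalar} case, in which a symmetry fixes the direction of $H$, has a
mature theory, see the monographs \cite{BS,KrejciBook,VisintinBook}. System
\eqref{eq:introMax} then reduces to one parabolic equation. Existence follows
from a bound on $\nabla H$ and uniqueness from the inequality in
\cite{Hilpert}. Axisymmetric configurations are analyzed in \cite{BGRV}, and
scalar problems with displacement currents in \cite{Krejci89,Visintin02}.

Less is known in the \emph{vector} case. Weak formulations are discussed in
\cite{Visintin01}. Existence is proved in \cite{Visintin05}, with or without
displacement currents, for media having at each point one relay with a
prescribed direction. Densities depending on $\alpha-\beta$ only give
Prandtl--Ishlinski\u\i\ operators. These fall within the theory of monotone
operators \cite{KrejciBook,VisintinBook}, but do not saturate. For a different
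constitutive law, the so-called energy-based model, the incremental problem is
treated in \cite{Egger}. We know of no existence proof for the
three-dimensional system \eqref{eq:introM}--\eqref{eq:introMax} with a
saturating density distributed over all directions, not even a smooth one.

This paper provides such a proof. Our main result, Theorem~\ref{thm:main},
gives global solutions satisfying \eqref{eq:introM} pointwise. Neither the
domain nor the conductor needs to be regular, and no smallness is required. The
density can be any Lipschitz function of the thresholds which decays for wide
relays. If the medium is isotropic it can be much rougher: outside an
arbitrarily thin neighborhood of the axes $\alpha=0$ and $\beta=0$, no
continuity is needed.

Two obstacles have to be overcome. First, the equations control $\curl H$ and
$\Div B$, but not $\nabla H$. Compensated compactness \cite{Murat,Tartar}
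identifies the limit of $B\cdot H$, which says nothing about the individual
relays. We compare the approximate solutions with the constitutive response to
their weak limit, and show by a Gronwall argument at almost every point that no
oscillations develop. Second, this comparison requires the differential
susceptibility to be Lipschitz continuous in the field. For a rough density,
this is false for each single $\mathcal P_\theta$. We prove that it is true for
the average \eqref{eq:introM}. The reason is geometric: the depth of the active
memory has bounded variation along every great circle of $\Sp$, however
complicated the history of $H$ is.

Several ingredients have precedents. We use the representation of Preisach
operators by plays and the associated energy from \cite{Krejci89}. Relative
energies go back to \cite{Dafermos,DiPerna}, and related estimates yield
uniqueness for smooth, uniformly convex rate-independent systems \cite{MT}.
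Propagation of compactness is used in \cite{FD}, and in \cite{JMR} with a
Gronwall rate depending on the point. The gain of regularity by integration
over $\theta$ is in the spirit of velocity averaging \cite{GLPS}.

Section~\ref{sec:notation} collects the notation. The constitutive model and
the field equations are described in Sections~\ref{sec:model} and
\ref{sec:system}. Assumptions and results are stated in
Section~\ref{sec:results}, and the proofs occupy
Sections~\ref{sec:proofmain}--\ref{sec:proofuniq}. The averaging lemma is
proved in the Appendix.

\section{Notation}\label{sec:notation}

\subsection{Vectors and function spaces}
We write $\Sp$ for the unit sphere of $\R^3$ and $\mathrm d\theta$ for its
surface measure. A \emph{meridian} is an open half of any great circle. The
\emph{variation} of $R:\Sp\to\R$ along a meridian is the supremum of
$\sum_i|R(\theta_i)-R(\theta_{i-1})|$ over all finite ordered families of its
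points. The positive and negative parts of a number $z$ are $z^\pm\ge0$.

A superposed dot is a time derivative. We abbreviate $L^2=L^2(\Omega;\R^3)$,
with norm $\|\cdot\|$. If $I$ is a bounded interval and $H\in H^1(I;L^2)$, then
$H(x,\cdot)$ belongs to $H^1(I;\R^3)$ for a.e.\ $x$, and we always take its
continuous representative.

\subsection{Constants}
The letter $c$ stands for positive constants, not necessarily equal, which are
determined by the data. They never depend on the point $x$ or on the time step.

\section{Constitutive model}\label{sec:model}

Fix $T>0$. The material is demagnetized at time $-1$. The interval $[-1,0]$
carries a prescribed past history, which generates the memory at time $0$. We
call \emph{history} a function $H\in W^{1,1}(-1,T;\R^3)$ with $H(-1)=0$.

\subsection{Play operators}
Let $r>0$ and $u\in W^{1,1}(-1,T)$ with $u(-1)=0$. The \emph{play}
$\xi=\play_r[u]$ is the unique $\xi\in W^{1,1}(-1,T)$ such that
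\begin{equation}\label{eq:play}
\xi(-1)=0,\qquad |u-\xi|\le r,\qquad
\dot\xi\,(u-\xi)=r|\dot\xi|\quad\text{a.e.}
\end{equation}
Thus $\xi=u-r$ where $\dot\xi>0$, and $\xi=u+r$ where $\dot\xi<0$. We recall
from \cite{BS,KrejciBook} that $|\dot\xi|\le|\dot u|$ a.e., that
$\play_r[-u]=-\play_r[u]$, and that $(r,u)\mapsto\play_r[u]$ is continuous with
respect to uniform convergence. If $u$ is monotone on $[s,t]$, then
\begin{equation}\label{eq:update}
\xi(t)=\min\big\{u(t)+r,\ \max\{u(t)-r,\ \xi(s)\}\big\}.
\end{equation}

\subsection{The vector Preisach operator}
Label the relays by their half-width $r>0$ and their center $v\in\R$, so that
$\alpha=v+r$ and $\beta=v-r$. Under the input $u$, the relay $(r,v)$ is up if
$v<\play_r[u]$ and down if $v>\play_r[u]$, see \cite{Krejci89}. Given the
density $\psi=\psi(x,\theta,r,v)\ge0$, relation \eqref{eq:introM} therefore
reads $M=\MM[H]$, where
\begin{equation}\label{eq:M}
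\begin{aligned}
\MM[H](t)&:=\int_\Sp\int_0^\infty
\theta\,g\big(x,\theta,r,\play_r[H\cdot\theta](t)\big)\dd r\dd\theta,\\
g(x,\theta,r,\xi)&:=\int_0^\xi\psi(x,\theta,r,v)\dd v .
\end{aligned}
\end{equation}
On fields, $\MM$ acts separately at each $x$. The densities
$\psi(x,\theta,r,v)$ and $\psi(x,-\theta,r,-v)$ define the same operator.
Passing to their mean, we may and do assume that
\begin{equation}\label{eq:sym}
\psi(x,\theta,r,v)=\psi(x,-\theta,r,-v).
\end{equation}

\subsection{Dissipativity}
With $\xi=\play_r[H\cdot\theta]$, the last relation in \eqref{eq:play} gives
\[
H\cdot\dot M=\frac{\mathrm d}{\mathrm dt}
\int_\Sp\int_0^\infty\!\!\int_0^\xi v\,\psi\dd v\dd r\dd\theta
+\int_\Sp\int_0^\infty r\,\psi(x,\theta,r,\xi)\,|\dot\xi|\dd r\dd\theta .
\]
The supplied power splits into the rate of a stored energy and a nonnegative
dissipation. The relative energy of Section~\ref{sec:proofrel} is built on this
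stored energy.

\section{Eddy-current system}\label{sec:system}

Let $\Omega\subset\R^3$ be open, possibly unbounded. The conductor is a
measurable set $\Oc\subset\Omega$, possibly empty. We set $\sigma=1/\varrho$ in
$\Oc$, where $\varrho$ is the resistivity, and $\sigma=0$ elsewhere. The source
current is given as $J_{\rm s}=\curl\Hs$, and the tangential component of $E$
vanishes on $\partial\Omega$.

As is customary \cite{AV}, we eliminate $E$. Consider the Hilbert space
\[
V:=\{w\in L^2\ :\ \curl w\in L^2,\ \ \curl w=0\text{ a.e.\ in }
\Omega\setminus\Oc\}
\]
with the graph norm, and the bilinear form
\[
\mathcal A(U,w):=\int_{\Oc}\varrho\,\curl U\cdot\curl w\dd x .
\]
By Amp\`ere's law, $H-\Hs\in V$ and $E=\varrho\curl(H-\Hs)$ in $\Oc$.
Faraday's law then becomes
\begin{equation}\label{eq:var}
\int_\Omega\dot B\cdot w\dd x+\mathcal A(H-\Hs,w)=0\qquad\forall w\in V .
\end{equation}
Taking gradients as test functions one finds $\Div\dot B=0$. Hence $\Div B=0$
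at all times if this holds initially. For $\Oc=\emptyset$ we obtain the
magnetostatic problem.

\section{Variational formulation and existence}\label{sec:results}

\subsection{Assumptions}\label{sec:ass}
The following hypotheses are in force in the rest of the paper. The
coefficients $\mu\in L^\infty(\Omega)$ and $\varrho\in L^\infty(\Oc)$ satisfy
$\mu\ge\mu_*>0$ and $\varrho\ge\varrho_*>0$. The source field and the past
history fulfill
\begin{equation}\label{eq:data}
\begin{gathered}
\Hs\in H^1(0,T;L^2),\qquad \Hp\in H^1(-1,0;L^2),\\
\Hp(-1)=0,\qquad \Hp(0)-\Hs(0)\in V .
\end{gathered}
\end{equation}
The density is a Borel function satisfying \eqref{eq:sym} and
\begin{equation}\label{eq:bound}
0\le\psi(x,\theta,r,v)\le\Psi(r)\qquad\text{for some }\Psi\in L^1(0,\infty).
\end{equation}
Moreover, with $\alpha=v+r$ and $\beta=v-r$, it can be written as
\begin{equation}\label{eq:split}
\psi(x,\theta,r,v)=a(x,\theta,\alpha,\beta)+\alpha\,b(x,\theta,\alpha,\beta).
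\end{equation}
Here, $a$ and $b$ are bounded Borel functions on $\Omega\times\Sp\times\R^2$,
the function $a$ is Lipschitz continuous in $\alpha$, and the function $b$ is
Lipschitz continuous in $\theta$, in both cases uniformly in the other
variables. We stress that $b$ is only measurable in the thresholds.

From \eqref{eq:bound} and $|\dot\xi|\le|\dot u|$ we get, for every history $H$,
\begin{equation}\label{eq:lip}
|\MM[H](t)-\MM[H](s)|\le c\int_s^t|\dot H|\dd s'\qquad(s\le t).
\end{equation}
In particular, $\MM[H]\in H^1(-1,T;L^2)$ if $H\in H^1(-1,T;L^2)$ and $H(-1)=0$.

\subsection{Examples}
Let \eqref{eq:sym} and \eqref{eq:bound} hold. Then \eqref{eq:split} is
satisfied in the following cases.

\emph{Anisotropic media.} The density is bounded and uniformly Lipschitz
continuous in the thresholds, and depends measurably on $x$ and $\theta$. One
takes $b=0$. Gaussian and Lorentzian densities are of this kind. The density
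may vanish on any part of $\Omega$, for instance in the air.

\emph{Isotropic media.} Here $\psi=p(x,\alpha,\beta)$ is a bounded Borel
function, and we only ask that
\begin{equation}\label{eq:trace}
|p(x,\alpha,\beta)-p_0(x,\beta)|\le c\,|\alpha|
\end{equation}
for some bounded Borel function $p_0$. One takes $a=p_0$. This covers Lipschitz
densities cut off outside a triangle $\{-h_*\le\beta<\alpha\le h_*\}$, and step
functions on finite rectangular grids whose lines differ from the axes. It also
covers \emph{every} bounded Borel density, once it is set to zero on
$\{|\alpha|<\delta\}\cup\{|\beta|<\delta\}$ for some $\delta>0$.

\subsection{Main result}

\begin{definition}[Strong solution]
A \emph{strong solution} is a field $H\in H^1(-1,T;L^2)$ with $H=\Hp$ on
$[-1,0]$ and $H-\Hs\in L^\infty(0,T;V)$, such that \eqref{eq:var} holds for
a.e.\ $t\in(0,T)$ with $B=\mu H+\MM[H]$.
\end{definition}

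\begin{theorem}[Existence]\label{thm:main}
Under the assumptions of Section~\ref{sec:ass}, a strong solution exists. More
precisely, let $H_n$ be the piecewise affine interpolant of the solution of the
implicit Euler scheme \eqref{eq:scheme} with step $T/n$. Every subsequence of
$(H_n)$ has a further subsequence along which
\[
H_n\to H\quad\text{and}\quad \MM[H_n]\to\MM[H]\qquad\text{in }C([0,T];L^2),
\]
where $H$ is a strong solution.
\end{theorem}

\subsection{A stability inequality}
The operator $\MM$ is in general not monotone. The next estimate bounds its
defect of monotonicity in terms of only \emph{one} of the two histories. It is
the core of the proof of Theorem~\ref{thm:main}.

\begin{proposition}[Relative energy]\label{prop:rel}
There is $c_0>0$ with the following property. Let $x\in\Omega$, let $H$ and
$\widetilde H$ be histories, and set $M=\MM[H]$,
$\widetilde M=\MM[\widetilde H]$, $h=\widetilde H-H$, and
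$N=\max_{[-1,T]}|H|$. Then, for all $t\in[-1,T]$,
\begin{equation}\label{eq:rel}
\begin{aligned}
\frac1{c_0}|\widetilde M(t)-M(t)|^2
&\le\int_{-1}^t(\dot{\widetilde M}-\dot M)\cdot h\dd s\\
&\quad+c_0\int_{-1}^t|\dot H|\min\big\{|h|,\,(1+N)|h|^2\big\}\dd s .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proposition}[Conditional uniqueness]\label{prop:uniq}
If a strong solution satisfies
$\int_{-1}^T\|\dot H\|_{L^\infty(\Omega)}\dd t<\infty$, then there is no other
strong solution with the same data.
\end{proposition}

Our results do not cover displacement currents, singular Preisach measures, or
densities which jump across $\alpha=0$. We also do not prove uniqueness without
the additional regularity in Proposition~\ref{prop:uniq}.

\section{Proof of Theorem \ref{thm:main}: existence of strong
solutions}\label{sec:proofmain}

In this section we use Proposition~\ref{prop:rel}, which is proved
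independently in Section~\ref{sec:proofrel}.

\subsection{Discrete solutions}
Let $\tau=T/n$, $t_i=i\tau$, $\Hs^i=\Hs(t_i)$, $H^0=\Hp(0)$, and
$U^0=H^0-\Hs^0$. We construct a field $H_n$ which equals $\Hp$ on $[-1,0]$ and
is affine on each $[t_{i-1},t_i]$, with nodal values $H^i$. We write
$B_n=\mu H_n+\MM[H_n]$ and $B^i=B_n(t_i)$.

Suppose that $H_n$ is known up to time $t_{i-1}$, and let
$\xi^{i-1}=\play_r[H_n\cdot\theta](t_{i-1})$. Along an affine path every
projection is monotone. By \eqref{eq:update}, any choice of $H^i$ therefore
gives $B^i=\mathcal B^i(\cdot,H^i)$, where
\[
\mathcal B^i(x,Y):=\mu Y+\int_\Sp\int_0^\infty\theta\,
g\Big(x,\theta,r,\min\big\{Y\!\cdot\theta+r,
\max\{Y\!\cdot\theta-r,\xi^{i-1}\}\big\}\Big)\dd r\dd\theta .
\]
The factor $g(\dots)$ is a nondecreasing, $\Psi(r)$-Lipschitz function of
$Y\cdot\theta$. Hence $\mathcal B^i(x,\cdot)$ is strongly monotone with
constant $\mu_*$ and Lipschitz continuous with a constant independent of $x$,
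$i$, and $n$. Moreover, $\mathcal B^i(\cdot,H^{i-1})=B^{i-1}$.

We look for $H^i=U^i+\Hs^i$ with $U^i\in V$ and
\begin{equation}\label{eq:scheme}
\int_\Omega\big(\mathcal B^i(x,H^i)-B^{i-1}\big)\cdot w\dd x
+\tau\,\mathcal A(U^i,w)=0\qquad\forall w\in V .
\end{equation}
As a function of $U^i$, the left-hand side defines a strongly monotone and
Lipschitz continuous map $V\to V^*$. Such a map is bijective
\cite[Thm.~25.B]{Zeidler}, so that \eqref{eq:scheme} has exactly one solution.

Let $\widehat B_n$ be the piecewise affine interpolant of $(B^i)$, and set
$\overline U_n=U^i$ on $(t_{i-1},t_i]$. For a.e.\ $t\in(0,T)$ we have
\begin{equation}\label{eq:discrete}
\int_\Omega\dot{\widehat B}_n\cdot w\dd x+\mathcal A(\overline U_n,w)=0
\qquad\forall w\in V .
\end{equation}

\subsection{A priori estimates}
The choice $w=U^i-U^{i-1}$ in \eqref{eq:scheme} yields
\[
\mu_*\|H^i-H^{i-1}\|^2
+\frac\tau2\big(\mathcal A(U^i,U^i)-\mathcal A(U^{i-1},U^{i-1})\big)
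\le c\,\|H^i-H^{i-1}\|\,\|\Hs^i-\Hs^{i-1}\| .
\]
We apply Young's inequality, divide by $\tau$, and sum over $i$. Together with
\eqref{eq:data} and \eqref{eq:lip}, this gives
\begin{equation}\label{eq:apriori}
\|H_n\|_{H^1(0,T;L^2)}+\|B_n\|_{H^1(0,T;L^2)}
+\|\widehat B_n\|_{H^1(0,T;L^2)}+\sup_t\|\overline U_n(t)\|_V\le c .
\end{equation}
Both $B_n-\widehat B_n$ and $\overline U_n-(H_n-\Hs)$ vanish at the nodes.
Consequently,
\begin{equation}\label{eq:close}
\sup_t\|B_n-\widehat B_n\|+\sup_t\|\overline U_n-(H_n-\Hs)\|\le c\sqrt\tau .
\end{equation}

\subsection{Weak convergence}
From any subsequence we can extract a further one such that $H_n\weak H$ in
$H^1(-1,T;L^2)$ and $\widehat B_n\weak\widehat B$ in $H^1(0,T;L^2)$. Clearly
$H=\Hp$ on $[-1,0]$. Set $U=H-\Hs$. By \eqref{eq:apriori}--\eqref{eq:close},
$\overline U_n(t)\weak U(t)$ in $V$ for every $t\in(0,T]$, and
$U\in L^\infty(0,T;V)$. As \eqref{eq:discrete} is linear, for a.e.\ $t$ we get
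\begin{equation}\label{eq:limit}
\int_\Omega\dot{\widehat B}\cdot w\dd x+\mathcal A(U,w)=0\qquad\forall w\in V .
\end{equation}
Define $B:=\mu H+\MM[H]\in H^1(-1,T;L^2)$. We have to prove that
$\widehat B=B$.

Let $h_n=H_n-H$, which vanishes on $[-1,0]$, and let
$N(x)=\max_{[-1,T]}|H(x,\cdot)|$, which is finite a.e. Set
\[
y_n=\min\{|h_n|,|h_n|^2\},\qquad z_n=\min\{|h_n|,(1+N)|h_n|^2\}.
\]
We apply Proposition~\ref{prop:rel} with $\widetilde H=H_n(x,\cdot)$ and add
the identity $\frac\mu2|h_n(t)|^2=\int_0^t\mu\dot h_n\cdot h_n\dd s$. For a.e.\
$x$ and all $t\in[0,T]$ this gives
\begin{equation}\label{eq:pointwise}
\frac{\mu}2|h_n(t)|^2+\frac1{c_0}\big|\MM[H_n](t)-\MM[H](t)\big|^2
\le\int_0^t\Big((\dot B_n-\dot B)\cdot h_n+c_0|\dot H|\,z_n\Big)\dd s .
\end{equation}
For every $\phi\in L^\infty(\Omega)$ we have, uniformly in $t$,
\begin{equation}\label{eq:replace}
\int_0^t\!\!\int_\Omega\phi\,(\dot B_n-\dot B)\cdot h_n\dd x\dd s
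=\int_0^t\!\!\int_\Omega\phi\,(\dot{\widehat B}_n-\dot B)\cdot
(\overline U_n-U)\dd x\dd s+O(\sqrt\tau).
\end{equation}
Indeed, the term containing $\dot B_n-\dot{\widehat B}_n$ can be integrated by
parts in time, and then \eqref{eq:apriori}--\eqref{eq:close} apply.

\subsection{Compensated compactness}
We need the following form of the div-curl lemma \cite{Murat,Tartar}.

\begin{lemma}[Div-curl]\label{lem:divcurl}
For $\phi\in C_c^\infty(\Omega)$, both sides of \eqref{eq:replace} tend to zero
for every $t$, and are bounded uniformly in $n$ and $t$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:apriori}. The term containing $\dot B$ tends
to zero by weak convergence. To treat the other one, fix $s\in(0,T]$ and extend
$w_n=\phi\,(\overline U_n-U)(s)$ by zero to $\R^3$. These fields have a fixed
compact support and converge weakly to zero. They are bounded in $L^2(\R^3)$
together with their curls, uniformly in $s$.

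Let $w_n=\nabla p_n+q_n$ be the Helmholtz decomposition in $\R^3$. The Fourier
transforms satisfy $|\mathcal Fq_n(k)|=|k\times\mathcal Fw_n(k)|/|k|$. Since
$\mathcal Fw_n\to0$ pointwise and boundedly, the frequencies $|k|\le K$ give a
vanishing contribution to $\|q_n\|^2_{L^2(\R^3)}$. The others contribute at most
$C/K^2$, with $C$ depending on $\phi$. Thus $q_n\to0$ in $L^2(\R^3)$.

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the support of $\phi$.
Normalize $p_n$ to have zero mean on a ball containing the support of $\chi$.
By Rellich's theorem, $p_n\to0$ in $L^2$ of that ball. Now
\[
w_n=\chi w_n=\nabla(\chi p_n)+(\chi q_n-p_n\nabla\chi).
\]
The first summand is orthogonal to $\dot{\widehat B}_n(s)$ by
\eqref{eq:discrete}. The second tends to zero in $L^2$ for each $s$ and is
uniformly bounded, so that it tends to zero in $L^2(0,T;L^2)$. We conclude by
\eqref{eq:apriori}.
\end{proof}

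\subsection{Identification of the limit}
Extracting once more, we have $y_n\weak y$ and $z_n\weak z$ in
$L^2(\Omega\times(0,T))$. Since $0\le z_n\le(1+N)y_n$, restricting to the sets
where $N$ is bounded we find
\begin{equation}\label{eq:zy}
0\le z\le(1+N)\,y\qquad\text{a.e.}
\end{equation}
Multiply \eqref{eq:pointwise} by $\phi(x)\zeta(t)$, where
$\phi\in C_c^\infty(\Omega)$ and $\zeta\in C_c(0,T)$ are nonnegative, and
integrate. We use $y_n\le|h_n|^2$, Lemma~\ref{lem:divcurl}, and the square
integrability of $\dot H$ to pass to the limit. As $\phi$ and $\zeta$ are
arbitrary, for a.e.\ $(x,t)$ we obtain
\[
\frac{\mu_*}2\,y(x,t)\le c_0\int_0^t|\dot H|\,z\dd s
\le c_0\big(1+N(x)\big)\int_0^t|\dot H|\,y\dd s .
\]
For a.e.\ $x$, the function $|\dot H(x,\cdot)|$ is integrable, and $y(x,\cdot)$
is essentially bounded by the first inequality. Gronwall's lemma gives $y=0$.
Then $z=0$ by \eqref{eq:zy}, whence
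\begin{equation}\label{eq:error}
\int_0^T\!\!\int_\Omega|\dot H|\,z_n\dd x\dd s\to0 .
\end{equation}
Returning to \eqref{eq:pointwise} and Lemma~\ref{lem:divcurl}, we see that
$B_n(t)\to B(t)$ in $L^2_{\rm loc}(\Omega;\R^3)$ for every $t$. On the other
hand, $B_n(t)\weak\widehat B(t)$ by \eqref{eq:close}. Therefore $\widehat B=B$,
and \eqref{eq:limit} shows that $H$ is a strong solution.

\subsection{Strong convergence}
Test the difference of \eqref{eq:discrete} and \eqref{eq:limit} with
$\overline U_n-U$. For $\phi=1$, the integral on the right of
\eqref{eq:replace} turns out to be
\[
-\int_0^t\mathcal A(\overline U_n-U,\overline U_n-U)\dd s\le0 .
\]
By \eqref{eq:error}, the integral over $\Omega$ of the left-hand side of
\eqref{eq:pointwise} then tends to zero uniformly in $t$. The proof of
Theorem~\ref{thm:main} is complete.

\section{Proof of Proposition \ref{prop:rel}: relative
energy}\label{sec:proofrel}

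The point $x$ is fixed and omitted from the notation.

\subsection{Depth of the active memory}
We first determine which plays move at a given time. For $\theta\in\Sp$ and
$u=H\cdot\theta$, define
\begin{align*}
t_*(\theta,t)&:=\min\{s\in[-1,t]\ :\ u\le u(t)\text{ on }[s,t]\},\\
R_1(\theta,t)&:=\tfrac12\max\{u(t)-u(s)\ :\ t_*(\theta,t)\le s\le t\},\\
R_2(\theta,t)&:=u(t)\ \text{ if }t_*(\theta,t)=-1,\qquad
R_2(\theta,t):=0\ \text{ otherwise}.
\end{align*}
Both $R_1$ and $R_2$ take values in $[0,N]$. We call $R:=\max\{R_1,R_2\}$ the
\emph{depth of the active memory}.

\begin{lemma}[Active plays]\label{lem:active}
Let $\xi=\play_r[u]$. Then $\xi(t)=u(t)-r$ if and only if $r\le R(\theta,t)$.
\end{lemma}

\begin{proof}
For $s\le t$, set $m=\max\{\xi(s),\max_{[s,t]}u-r\}$. On the part of $[s,t]$
where $\xi>m$ we have $u-\xi<r$, and hence $\dot\xi\le0$ a.e. It follows that
$\xi(t)\le m$.

If $r\le R_1$, choose $s\in[t_*,t]$ with $u(s)\le u(t)-2r$, so that
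$\xi(s)\le u(t)-r$. If $r\le R_2$, choose $s=t_*=-1$, so that
$\xi(s)=0\le u(t)-r$. In both cases $m=u(t)-r$. Since always
$\xi(t)\ge u(t)-r$, equality holds.

Conversely, assume that $\xi(t)=u(t)-r$. Let $s$ be the last time before $t$ at
which $\xi=u+r$, or $s=-1$ if there is no such time. Then $\xi$ is nondecreasing
on $[s,t]$. On this interval $u\le\xi+r\le\xi(t)+r=u(t)$, so that $s\ge t_*$. In
the first case $u(s)=\xi(s)-r\le u(t)-2r$, which gives $r\le R_1$. In the
second case $t_*=-1$ and $u(t)-r=\xi(t)\ge0$, which gives $r\le R_2$.
\end{proof}

In particular, $R$ is upper semicontinuous. As the play is odd, we also have
$\xi(t)=u(t)+r$ if and only if $r\le R(-\theta,t)$. Now $\dot\xi=\dot u$ a.e.\
on $\{|u-\xi|=r\}$ and $\dot\xi=0$ a.e.\ elsewhere. Taking the signs in
\eqref{eq:play} into account, for each $(\theta,r)$ and a.e.\ $t$ we get
\begin{equation}\label{eq:rate}
\dot\xi=(\dot H\cdot\theta)^+\,\mathbf 1_{\{r\le R(\theta,t)\}}
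-(\dot H\cdot\theta)^-\,\mathbf 1_{\{r\le R(-\theta,t)\}} .
\end{equation}
From now on, $\dot\xi$ denotes this jointly measurable representative.

\subsection{Variation along meridians}
The function $R(\cdot,t)$ may be discontinuous. Its variation, however, is
controlled by the amplitude of $H$ alone.

\begin{lemma}[Variation of the depth]\label{lem:var}
For every $t$, the variation of $R(\cdot,t)$ along any meridian is at most $9N$.
\end{lemma}

\begin{proof}
We omit $t$. For $s\in[-1,t]$ one has
\[
\{t_*\le s\}=\big\{\theta\in\Sp\ :\ (H(t)-H(s'))\cdot\theta\ge0\ \ \forall
s'\in[s,t]\big\}.
\]
This is the trace on $\Sp$ of a convex cone, so that its intersection with a
meridian is an interval. Let $\theta_0,\dots,\theta_k$ be ordered points of a
meridian, and let $j$ be an index at which $t_*(\theta_j)$ is smallest. Then
$i\mapsto t_*(\theta_i)$ is nonincreasing for $i\le j$ and nondecreasing for
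$i\ge j$.

Next, we observe that
\begin{equation}\label{eq:onesided}
t_*(\theta')\le t_*(\theta)\quad\Longrightarrow\quad
R(\theta')\ge R(\theta)-N|\theta-\theta'| .
\end{equation}
For $R_1$ this holds because the maximum for $\theta'$ is taken over a larger
interval and $|H(t)-H(s)|\le2N$. For $R_2$, either $R_2(\theta)=0$, or
$t_*(\theta')=t_*(\theta)=-1$ and we use $|H(t)|\le N$.

Write $\delta_i=R(\theta_i)-R(\theta_{i-1})$. By \eqref{eq:onesided},
\[
\sum_{i=1}^j|\delta_i|=R(\theta_j)-R(\theta_0)+2\sum_{i=1}^j\delta_i^-
\le N+2N\sum_{i=1}^j|\theta_i-\theta_{i-1}| .
\]
The same argument applies from $\theta_k$ backwards to $\theta_j$. Altogether,
$\sum_i|\delta_i|\le2N+2\pi N\le9N$.
\end{proof}

\subsection{The response with frozen memory}
For a.e.\ $t$ and all $Y\in\R^3$, set
\[
\Gamma_t(Y):=\int_\Sp\int_0^\infty\theta\,\dot\xi(t)\,
\psi\big(\theta,r,\xi(t)+(Y-H(t))\cdot\theta\big)\dd r\dd\theta,
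\]
where $\xi=\play_r[H\cdot\theta]$. Thus the active plays and their rates are
those of $H$, while the density is evaluated as if the field were $Y$.

\begin{lemma}[Regularity of the response]\label{lem:Gamma}
For a.e.\ $t$ and all $Y,Y'\in\R^3$,
\[
|\Gamma_t(Y)-\Gamma_t(Y')|\le c\,|\dot H(t)|\min\{1,\,(1+N)|Y-Y'|\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bound} we have $|\Gamma_t|\le c|\dot H(t)|$, so that it remains to
bound the Lipschitz constant. Insert \eqref{eq:rate} and use
Lemma~\ref{lem:active}. By \eqref{eq:sym}, the substitution
$\theta\mapsto-\theta$ shows that the two terms of \eqref{eq:rate} give the
same contribution. Hence
\[
\Gamma_t(Y)=2\int_\Sp\theta\,(\dot H\cdot\theta)^+\int_0^{R(\theta,t)}
\psi(\theta,r,Y\cdot\theta-r)\dd r\dd\theta .
\]
The thresholds appearing here are $\alpha=Y\cdot\theta$ and $\beta=\alpha-2r$.
We split $\Gamma_t=\Gamma^a+\Gamma^b$ according to \eqref{eq:split}.

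For $R\in[0,N]$, the function
\[
\alpha\mapsto\int_0^Ra(\theta,\alpha,\alpha-2r)\dd r
=\frac12\int_{\alpha-2R}^{\alpha}a(\theta,\alpha,\beta)\dd\beta
\]
is Lipschitz continuous with constant $c(1+N)$. Therefore $\Gamma^a$ has
Lipschitz constant at most $c(1+N)|\dot H|$.

The $j$-th component of $\Gamma^b$ is
\[
\Gamma^b_j(Y)=\sum_{i=1}^3Y_i\int_\Sp\int_0^{R(\theta,t)}
f_{ij}(\theta,r,Y\cdot\theta)\dd r\dd\theta,
\]
where
$f_{ij}(\theta,r,\alpha)=2\theta_i\theta_j(\dot H\cdot\theta)^+\,
b(\theta,\alpha,\alpha-2r)$. These functions are bounded, and Lipschitz
continuous in $\theta$, with constants $c|\dot H|$. By Lemma~\ref{lem:var} we
may apply Lemma~\ref{lem:averaging} of the Appendix. It shows that $\Gamma^b$
has Lipschitz constant at most $cN|\dot H|$.
\end{proof}

\subsection{Conclusion}
Fix $(\theta,r)$ and omit these arguments from $\psi$ and $g$. Let
$\xi=\play_r[H\cdot\theta]$, $\tilde\xi=\play_r[\widetilde H\cdot\theta]$, and
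$\eta=h\cdot\theta$. The \emph{relative energy} of the two plays is
\[
e:=\int_\xi^{\tilde\xi}(v-\xi)\,\psi(v)\dd v\ \ge0 .
\]
We use the following chain rule \cite{SV}: if $\varphi$ is a locally bounded
Borel function and $\xi$ is absolutely continuous, then
$\int_0^{\xi(t)}\varphi$ is absolutely continuous, with derivative
$\varphi(\xi)\dot\xi$ a.e. It gives $\dot M(t)=\Gamma_t(H(t))$ and
\[
\dot e=(\tilde\xi-\xi)\,\psi(\tilde\xi)\,\dot{\tilde\xi}
-\dot\xi\,\big(g(\tilde\xi)-g(\xi)\big).
\]
If $\dot{\tilde\xi}>0$, then $\tilde\xi=\widetilde H\cdot\theta-r\le\xi+\eta$.
If $\dot\xi>0$, then $\tilde\xi\ge\widetilde H\cdot\theta-r=\xi+\eta$. For
negative rates the inequalities between $\tilde\xi$ and $\xi+\eta$ are
reversed. Since $\psi\ge0$ and $g$ is nondecreasing, we deduce that
\begin{align*}
\dot e&\le\eta\,\psi(\tilde\xi)\,\dot{\tilde\xi}
-\dot\xi\,\big(g(\xi+\eta)-g(\xi)\big)\\
&=\eta\,\frac{\mathrm d}{\mathrm dt}g(\tilde\xi)
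-\eta\,\dot\xi\int_0^1\psi(\xi+\lambda\eta)\dd\lambda .
\end{align*}
The memory of $\widetilde H$ has disappeared from the last term. We integrate
in $\theta$, $r$, and time, which is allowed by \eqref{eq:bound}. With
$\mathcal E=\int_\Sp\int_0^\infty e\dd r\dd\theta$, the result is
\begin{equation}\label{eq:E}
\mathcal E(t)\le\int_{-1}^t(\dot{\widetilde M}-\dot M)\cdot h\dd s
+\int_{-1}^t\!\int_0^1\big(\Gamma_s(H)-\Gamma_s(H+\lambda h)\big)\cdot h
\dd\lambda\dd s .
\end{equation}
By Lemma~\ref{lem:Gamma}, the last integrand is at most
$c|\dot H|\min\{|h|,(1+N)|h|^2\}$.

Finally, $|g(v)-g(\xi)|\le\Psi(r)|v-\xi|$ implies
\[
\frac12|g(\tilde\xi)-g(\xi)|^2=\int_\xi^{\tilde\xi}\big(g(v)-g(\xi)\big)\psi(v)
\dd v\le\Psi(r)\,e .
\]
By the Cauchy--Schwarz inequality,
$|\widetilde M-M|^2\le8\pi\|\Psi\|_{L^1}\mathcal E$. Combined with \eqref{eq:E},
this proves \eqref{eq:rel}.

\section{Proof of Proposition \ref{prop:uniq}: conditional
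uniqueness}\label{sec:proofuniq}

Let $H$ be as in the statement, so that $N\in L^\infty(\Omega)$. Let
$\widetilde H$ be another strong solution, with induction $\widetilde B$. Then
$h=\widetilde H-H$ takes values in $V$, and \eqref{eq:var} gives
\[
\int_\Omega(\dot{\widetilde B}-\dot B)\cdot h\dd x=-\mathcal A(h,h)\le0 .
\]
Integrating \eqref{eq:rel} over $\Omega$, we obtain
\[
\frac{\mu_*}2\|h(t)\|^2\le c_0\big(1+\|N\|_{L^\infty(\Omega)}\big)
\int_0^t\|\dot H\|_{L^\infty(\Omega)}\|h\|^2\dd s .
\]
Hence $h=0$ by Gronwall's lemma.

\appendix

\section{An averaging lemma on the sphere}

The following lemma is used in Section~\ref{sec:proofrel}. No continuity of $f$
in its last two variables is assumed.

\begin{lemma}[Averaging]\label{lem:averaging}
Let $R:\Sp\to[0,N]$ be a Borel function whose variation along every meridian is
at most $9N$. Let $f:\Sp\times(0,\infty)\times\R\to[-1,1]$ be a Borel function
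which is $1$-Lipschitz in its first variable, and set
\[
I(Y):=\int_\Sp\int_0^{R(\theta)}f(\theta,r,Y\cdot\theta)\dd r\dd\theta .
\]
Then $Y\mapsto I(Y)\,Y$ is Lipschitz continuous on $\R^3$ with constant $CN$,
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $f_\varepsilon$ be the mollification of $f=f(\theta,r,\alpha)$ in $\alpha$,
and let $I_\varepsilon\in C^1(\R^3)$ be the corresponding integral. The
function $f_\varepsilon$ satisfies the same assumptions as $f$.

For fixed $r$, a.e.\ $\alpha$ is a Lebesgue point of $f(\theta,r,\cdot)$ for
all $\theta$ in a countable dense set, and hence, by the Lipschitz bound, for
all $\theta\in\Sp$. If $Y\ne0$, preimages of null sets under
$\theta\mapsto Y\cdot\theta$ are null. By dominated convergence,
$I_\varepsilon(Y)Y\to I(Y)Y$ for every $Y\in\R^3$. As
$|I_\varepsilon|\le4\pi N$, it suffices to show that
\begin{equation}\label{eq:goal}
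|Y|\,|\nabla I_\varepsilon(Y)|\le CN .
\end{equation}

Fix $Y\ne0$ and a unit vector $\omega\perp Y$. Consider the meridian
$\theta(\vartheta)=\cos\vartheta\,Y/|Y|+\sin\vartheta\,\omega$, with
$0<\vartheta<\pi$, and write $R(\vartheta)=R(\theta(\vartheta))$. In spherical
coordinates, $|Y|\nabla I_\varepsilon(Y)$ is the integral over $\omega$ of
\[
J:=\int_0^\pi\!\int_0^{R(\vartheta)}|Y|\sin\vartheta\;\theta\;
\partial_\alpha f_\varepsilon(\theta,r,|Y|\cos\vartheta)\dd r\dd\vartheta .
\]
Set $\Phi(\vartheta,r)=\theta(\vartheta)\,
f_\varepsilon(\theta(\vartheta),r,|Y|\cos\vartheta)$. Then $|\Phi|\le1$, and
$\Phi$ is Lipschitz continuous in $\vartheta$, uniformly in $r$. The integrand
of $J$ differs from $-\partial_\vartheta\Phi$ by at most $2$ a.e. Therefore
\[
|J|\le2\pi N+\Big|\int_0^\pi\!\int_0^{R(\vartheta)}
\partial_\vartheta\Phi\dd r\dd\vartheta\Big| .
\]
Take a uniform partition $0=\vartheta_0<\dots<\vartheta_k=\pi$, and replace $R$
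on each subinterval by its value $\rho_j$ at the midpoint. Summing by parts, we
bound the resulting integral by
\[
\Big|\sum_{j=1}^k\int_0^{\rho_j}
\big(\Phi(\vartheta_j,r)-\Phi(\vartheta_{j-1},r)\big)\dd r\Big|
\le\rho_1+\rho_k+\sum_{j=1}^{k-1}|\rho_{j+1}-\rho_j|\le11N .
\]
As $k\to\infty$, the step functions converge to $R$ at each of its continuity
points, and thus outside a countable set. Dominated convergence gives
$|J|\le(11+2\pi)N$. Integration over $\omega$ yields \eqref{eq:goal}.
\end{proof}

\end{document}
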